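# The C-numerical range of two normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract**

For two normal $n\times n$ matrices $A$ and $B$, with eigenvalues $a_k$ and $b_j$, the numbers $\mathrm{tr}(AUBU^*)$, $U$ unitary, fill a compact plane set $W$. Its convex hull is the polygon spanned by the sums $\sum_k a_kb_{\sigma(k)}$. We determine, for every $n$, when $W$ is convex. This happens exactly when the boundary of the polygon is covered by segments joining two sums whose permutations differ by a transposition. The proof rests on a structure theorem for the local maxima of $\mathrm{Re}\,\mathrm{tr}(AUBU^*)$. That theorem also gives the cases of equality in the Hoffman–Wielandt inequality, and shows that the curved parts of the boundary of $W$ are concave. We then prove that $W$ is unchanged if the unitary group is replaced by the real orthogonal group or by the compact symplectic group.

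## 1. Introduction

The set of values of $\mathrm{tr}(CUBU^*)$ over the unitary group is called the $C$-numerical range of $B$ [1]. It extends the numerical range of Toeplitz and Hausdorff, and in quantum control it describes the signals which a unitary evolution can produce [2]. Unlike the ordinary numerical range, it need not be convex. When both matrices are normal we may take them diagonal. Writing $A=\mathrm{diag}(a_1,\dots,a_n)$ in place of $C$, and $B=\mathrm{diag}(b_1,\dots,b_n)$, with $n\ge2$, we have to study

$$
W=\{z(U):U\in U(n)\},\qquad z(U)=\mathrm{tr}(AUBU^*)=\sum_{k,j}a_k|U_{kj}|^2b_j. \tag{1}
$$

If one of the two spectra lies on a line, Horn's theorem [3] shows that $W$ is a convex polygon, and that real orthogonal matrices suffice to fill it. For general spectra $W$ is star-shaped [4]. Marcus [5] conjectured, and Au-Yeung and Tsing [6] proved, that $W$ can be convex for all $a$ only if the $b_j$ are collinear. Convexity for a *given* pair of spectra was decided for $n=3$ by Au-Yeung and Poon [7] in 1979, from an explicit description of the $3\times3$ matrices $(|U_{kj}|^2)$. The boundary was studied further in [8, 9]. To our knowledge no criterion has been available for general $n$, where no such description is known.

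In this article we obtain the criterion for all $n$, with no assumption on the spectra. Transpositions of eigenvalues produce finitely many obvious segments in $W$. We show that they contain every point at which $W$ has a supporting line, even a local one. The reason is that the second variation of $\mathrm{Re}\,z$ always vanishes along certain explicit directions. At a maximum these must lie in the kernel of the Hessian, and this forces the matrices to split into blocks. The strategy is the one used by Bourguignon and Lawson for stable Yang–Mills fields [10].

We also show that real orthogonal matrices still fill $W$ when both spectra are complex, and that quaternionic matrices give nothing more. This is so although the three groups give three different sets of matrices $(|U_{kj}|^2)$ for $n\ge4$ [11]. The proof attaches two commuting Hermitian pencils to a stationary point, and replaces them by real ones through a theorem of Hanselka [12].

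We start with the elementary facts and the collinear case. We then study local maxima and convexity, and turn last to the two other groups.

## 2. Survey of the polygon and of the collinear case

The permutation matrices give the points

$$
z_\sigma=\sum_k a_kb_{\sigma(k)},\qquad \sigma\in S_n. \tag{2}
$$

Let $\Pi$ be their convex hull. The matrix $(|U_{kj}|^2)$ is doubly stochastic, so Birkhoff's theorem gives $\mathrm{conv}\,W=\Pi$.

Let $\tau$ be the transposition of $k$ and $l$. Rotating the rows $k,l$ of a permutation matrix through an angle $\theta$ gives the value $z_\sigma\cos^2\theta+z_{\sigma\tau}\sin^2\theta$. Hence $W$ contains the union of the *transposition segments*,

$$
\Gamma=\bigcup_{\sigma\in S_n}\ \bigcup_{\tau\ \text{a transposition}}[z_\sigma,z_{\sigma\tau}]. \tag{3}
$$

We recall why $W$ is star-shaped [13, 4], since the argument will be needed again. Write $z(a;U)$ and $W(a)$ to show the dependence on $a$. A *pinching* is a map $T=(1-s)\mathbf 1+s\tau$ of $\mathbb C^n$, with $0\le s\le1$.

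Put $N=UBU^*$, and let $V$ run over the group $U(2)$ acting on the coordinates $k,l$. Then $z(a;VU)$ is a constant plus $(a_k-a_l)(VNV^*)_{kk}$. These values form a convex set by the Toeplitz–Hausdorff theorem, and this set contains $z(a;U)$ and $z(\tau a;U)$. Therefore

$$
W(Ta)\subset W(a). \tag{4}
$$

Each map $e^{-t(\mathbf 1-\tau)}$, $t\geq 0$, is a pinching. By the Lie product formula, $\exp[-t\sum_\tau(\mathbf 1-\tau)]$ is a limit of products of pinchings. It fixes the constant vectors and multiplies the vectors of zero sum by $e^{-nt}$. Since $W$ is closed, (4) gives

$$
[z_0,w]\subset W\quad\text{for all }w\in W,\qquad z_0=\frac1n\sum_k a_k\sum_j b_j. \tag{5}
$$

We now come to collinear spectra. Call a pair $(A',N')$ of $m\times m$ matrices *flat* if

$$
A'=\alpha+\omega X,\qquad N'=\beta+i\bar\omega Y, \tag{6}
$$

with $X,Y$ Hermitian, $\alpha,\beta$ complex and $|\omega|=1$. Every pair of $1\times1$ matrices is flat. For a flat pair,

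$$
\mathrm{tr}\,A'N'=m\alpha\beta+\beta\omega\,\mathrm{tr}X+i\alpha\bar\omega\,\mathrm{tr}Y+i\,\mathrm{tr}XY. \tag{7}
$$

The first three terms depend only on the spectra. The last one is purely imaginary. By Birkhoff's theorem it is a convex combination of the values obtained by matching the eigenvalues of $X$ with those of $Y$.

Suppose that $\mathbb C^n$ is an orthogonal sum of subspaces, invariant under $A$ and $UBU^*$, on each of which these two matrices form a flat pair. Distribute the indices of the $a_k$ and of the $b_j$ among the summands. Let $\Sigma$ be the set of permutations which match the indices within each summand.

By (7), the points $z_\sigma$, $\sigma\in\Sigma$, have a common real part, and $z(U)$ lies in their convex hull. Any two elements of $\Sigma$ are joined within $\Sigma$ by a chain of transpositions. The corresponding segments form a connected subset of a vertical line, so they cover that convex hull. Thus

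$$
z(U)\in\Gamma,\qquad \mathrm{Re}\,z(U)=\mathrm{Re}\,z_\sigma\quad(\sigma\in\Sigma). \tag{8}
$$

We shall see next that every local maximum is of this kind.

## 3. Normal matrices and local maxima

Let $U$ be a local maximum of $\mathrm{Re}\,z$ on $U(n)$, not necessarily strict. We write

$$
A=A_1+iA_2,\qquad UBU^*=B_1-iB_2,\qquad a_k=a_{k1}+ia_{k2},
$$

with $A_\mu,B_\mu$ Hermitian and $a_{k\mu}$ real. Then

$$
[A_1,A_2]=[B_1,B_2]=0,\qquad \mathrm{Re}\,z(U)=\mathrm{tr}(A_1B_1+A_2B_2). \tag{9}
$$

For $K$ skew-Hermitian, the derivative of $\mathrm{Re}\,z(e^{tK}U)$ at $t=0$ is $\sum_\mu\mathrm{tr}\,K[B_\mu,A_\mu]$. The stationarity condition is therefore

$$
[A_1,B_1]+[A_2,B_2]=0. \tag{10}
$$

The second derivative is

$$
\sum_\mu\mathrm{tr}\,A_\mu[K,[K,B_\mu]]=\mathrm{tr}(K\,LK),\qquad LK=\sum_\mu[B_\mu,[A_\mu,K]]. \tag{11}
$$

The operator $L$ preserves the real space of skew-Hermitian matrices. Its adjoint for the trace form is $\sum_\mu\mathrm{ad}A_\mu\,\mathrm{ad}B_\mu$, which equals $L$ by (10) and the Jacobi identity. So $\mathrm{tr}(K'LK)$ is a symmetric bilinear form, and it is negative semidefinite at a local maximum. Consequently

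$$
\mathrm{tr}(K\,LK)=0\quad\Longrightarrow\quad LK=0. \tag{12}
$$

Before using (12) we must allow for repeated eigenvalues of $A$. In components, (10) reads

$$
(a_{k1}-a_{l1})(B_1)_{kl}+(a_{k2}-a_{l2})(B_2)_{kl}=0. \tag{13}
$$

Whenever $a_k\ne a_l$, there is thus a complex number $\eta_{kl}$ such that

$$
(B_1)_{kl}=\eta_{kl}(a_{k2}-a_{l2}),\qquad (B_2)_{kl}=-\eta_{kl}(a_{k1}-a_{l1}). \tag{14}
$$

If $a_k=a_{k'}\neq a_l$, this gives

$$
(B_1)_{kl}(B_2)_{lk'}-(B_2)_{kl}(B_1)_{lk'}=0 .
$$

Together with $[B_1,B_2]=0$, it shows that the compressions of $B_1$ and $B_2$ to each eigenspace of $A$ commute. We diagonalize them by a unitary matrix $V$ commuting with $A$. Left multiplication by $V$ leaves the function $z$ unchanged, so $VU$ is again a local maximum. We may therefore assume that

$$
(B_1)_{kl}=(B_2)_{kl}=0\qquad\text{if } k\ne l \text{ and } a_k=a_l. \tag{15}
$$

Fix an index $m$, and let $e$ be the $m$-th coordinate vector. Subtracting real scalars from the four matrices changes no commutator. For the next computation we may thus suppose that $A_\mu e=0$ and $e^*B_\mu e=0$.

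Put $c_\mu=B_\mu e$. Define a vector $\chi$ by $\chi_k=\eta_{km}$ if $a_k\ne a_m$, and $\chi_k=0$ otherwise. From (14), (15) and $[B_1,B_2]=0$ we get

$$
c_1=A_2\chi,\qquad c_2=-A_1\chi,\qquad e^*c_\mu=0,\qquad B_1c_2=B_2c_1. \tag{16}
$$

We test the second variation on

$$
K=\chi e^*-e\chi^*. \tag{17}
$$

One has $[A_1,K]=-(c_2e^*+ec_2^*)$ and $[A_2,K]=c_1e^*+ec_1^*$. Hence

$$
\begin{aligned}
{}[B_1,[A_1,K]]&=-B_1c_2e^*+e(B_1c_2)^*+c_2c_1^*-c_1c_2^*,\\
[B_2,[A_2,K]]&=\phantom{-}B_2c_1e^*-e(B_2c_1)^*+c_2c_1^*-c_1c_2^*.
\end{aligned}
$$

In the sum the terms containing $e$ cancel, by the last relation of (16). There remains

$$
LK=2(c_2c_1^*-c_1c_2^*). \tag{18}
$$

This matrix satisfies $(LK)e=0$ and $e^*(LK)=0$, so $\mathrm{tr}(K\,LK)=0$. By (12) it vanishes. With the scalars restored, its $(k,l)$ entry gives

$$
\chi_k\bar\chi_l\left[(a_{k1}-a_{m1})(a_{l2}-a_{m2})-(a_{k2}-a_{m2})(a_{l1}-a_{m1})\right]=0. \tag{19}
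$$

Consider now the graph in which $k\ne l$ are adjacent if $(B_1)_{kl}$ or $(B_2)_{kl}$ is nonzero. Adjacent indices carry different eigenvalues of $A$, by (15). The neighbours of $m$ are the indices $k$ with $\chi_k\neq0$. So (19) says that the $a_k$ of all neighbours of $m$ lie on one line through $a_m$.

This holds for every $m$. The lines attached to two adjacent indices share two distinct points, and therefore coincide. It follows that the $a_k$ of each connected component are collinear.

All four matrices are block diagonal along the components. Take a component with more than one index, and let $\omega=\omega_1+i\omega_2$, $|\omega|=1$, be the direction of its line. On this block $A=\alpha+\omega X$ with $X$ Hermitian. On the same block put

$$
Z=\omega_1B_1+\omega_2B_2,\qquad Y=\omega_2B_1-\omega_1B_2,
$$

so that $B_1-iB_2=\bar\omega(Z+iY)$.

For adjacent $k,l$, the difference $a_k-a_l$ is a nonzero real multiple of $\omega$, and (13) gives $Z_{kl}=0$. Thus $Z$ is diagonal, and $Y_{kl}\ne0$ on every edge. The relation $[Z,Y]=0$ then gives $Z_{kk}=Z_{ll}$ on every edge. The component is connected, so $Z$ is a scalar, and the block has the form (6). We have proved:

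**Theorem 1.** *If $U$ is a local maximum of $\mathrm{Re}\,z$ on $U(n)$, then $(A,UBU^*)$ is an orthogonal direct sum of flat pairs. In particular $z(U)\in\Gamma$.*

A first application is to the inequality of Hoffman and Wielandt [14]. For normal matrices $M,M'$ with eigenvalues $\mu_k,\mu'_k$, it states that

$$
\|M-M'\|_F^2\ \ge\ \min_\sigma\sum_k|\mu_k-\mu'_{\sigma(k)}|^2. \tag{20}
$$

If equality holds, $M'$ maximizes $\mathrm{Re}\,\mathrm{tr}(MM'^*)$ on its unitary orbit. Theorem 1 then applies to the pair $(M,M'^*)$. Such a pair is flat exactly when the spectra of $M$ and $M'$ lie on perpendicular lines. By (8), in a direct sum of such pairs every matching within the summands has cost $\|M-M'\|_F^2$. This gives both directions of the following statement.

**Corollary.** *Equality holds in (20) if and only if $\mathbb C^n$ is an orthogonal sum of subspaces invariant under $M$ and $M'$, such that the two spectra on each summand lie on perpendicular lines, and some optimal permutation matches the eigenvalues within the summands.*

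## 4. Convexity of the numerical range

Say that $W$ is *locally supported* at $w\in W$ if, for some $\zeta\neq0$, one has $\mathrm{Re}\,\zeta(w'-w)\le0$ for all $w'\in W$ near $w$. Any $U$ with $z(U)=w$ is then a local maximum of $\mathrm{Re}\,\zeta z$. Replacing $A$ by $\zeta A$ multiplies both $W$ and $\Gamma$ by $\zeta$, so Theorem 1 gives $w\in\Gamma$.

This applies to every point of $W$ on the boundary $\partial\Pi$ of the polygon. Since $\Gamma\subset W$, it determines $W\cap\partial\Pi$. Furthermore $W$ is convex if and only if $W=\Pi$, and by (5) this is equivalent to $\partial\Pi\subset W$. We obtain the criterion.

**Theorem 2.** *Let $n\ge2$ and $a,b\in\mathbb C^n$. Every point at which $W$ is locally supported belongs to $\Gamma$. In particular*

$$
W\cap\partial\Pi=\Gamma\cap\partial\Pi, \tag{21}
$$

*and $W$ is convex if and only if $\partial\Pi\subset\Gamma$.*

If a segment contained in $\Pi$ meets a side at an interior point of the segment, it lies in that side. So the test may be made side by side. One lists the points $z_\sigma$ on the side, joins those whose permutations differ by a transposition, and checks whether the side is covered. For $n=3$, the case of [7], the transposition segments are the nine segments joining an even permutation to an odd one.

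If the $z_\sigma$ are distinct and each side contains only two of them, the criterion becomes simpler still. *The set $W$ is then convex exactly when consecutive vertices of $\Pi$ differ by a transposition.* A side for which this fails meets $W$ at its two ends only.

In general we have

$$
z_\sigma-z_{\sigma\tau}=(a_k-a_l)(b_{\sigma(k)}-b_{\sigma(l)}). \tag{22}
$$

Each side of a convex $W$ is therefore parallel to a product of two differences of eigenvalues. Hence a convex $W$ has at most $2\binom n2^2$ sides.

As a check, let us recover the theorem of [6]. Take $a_k=\bar b_k$. Then $z_{\rm id}=\sum|b_k|^2$ is a vertex of $\Pi$, reached only by permutations which fix the vector $b$. By (22), all transposition segments issuing from it are horizontal. If the $b_k$ are not collinear, some cycle of length three gives a non-real $z_\sigma$, and $\Pi$ has interior points. Its two sides at $z_{\rm id}$ cannot both be horizontal, so $W$ is not convex.

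Theorem 2 also describes the boundary of a non-convex $W$. The set $W$ is semialgebraic. Its boundary therefore consists of finitely many points and analytic arcs, and along each arc $W$ occupies at most one side.

At the points of a straight arc $W$ is locally supported, so that arc lies in $\Gamma$. On a curved arc, the points which lie outside $\Gamma$ and have nonzero curvature are dense. At such a point $W$ must occupy the side opposite to the centre of curvature, since otherwise the tangent would support it locally. Thus *every straight arc of $\partial W$ lies in $\Gamma$, and every curved arc is concave.*

## 5. Real orthogonal matrices

Let $W_{\mathbb R}=\{z(O):O\in O(n)\}$. We shall show that this set is star-shaped and contains $\partial W$.

For the first point we need the analogue of (4). We use a deformation of ellipses, a device employed for unitary orbits in [15]. Let $O$ be orthogonal. Changing the sign of a column if necessary, we take $O\in SO(n)$. Let $R_\theta$ be the rotation of the coordinates $k,l$. Then

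$$
z(a;R_\theta O)=c+v\cos2\theta+v'\sin2\theta \tag{23}
$$

for some complex numbers $c,v,v'$, with $c+v=z(a;O)$ and $c-v=z(\tau a;O)$. For a pinching $T$ of these coordinates, $w=z(Ta;O)$ lies on the segment $[c-v,c+v]$.

Suppose that $w\notin W_{\mathbb R}(a)$. Then (23) must be a nondegenerate ellipse with $w$ inside it, so it has nonzero winding number about $w$. Now move $O$ to the identity within $SO(n)$. The closed curve (23) stays in $W_{\mathbb R}(a)$ and never meets $w$. At the identity it lies on a transposition segment and has winding number zero, which is a contradiction.

Hence $W_{\mathbb R}(Ta)\subset W_{\mathbb R}(a)$. The argument leading to (5) now gives

$$
[z_0,w]\subset W_{\mathbb R}\qquad\text{for all }w\in W_{\mathbb R}. \tag{24}
$$

For the second point, let $z(U)\in\partial W$. The differential of $z$ at $U$ cannot be onto $\mathbb C$. After multiplying $A$ by a nonzero scalar we may suppose that $\mathrm{Re}\,z$ is stationary at $U$, so that (9) and (10) hold. These relations say that the two pencils

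$$
M_1(\lambda)=A_1+\lambda B_2,\qquad M_2(\lambda)=A_2-\lambda B_1 \tag{25}
$$

commute for every $\lambda$. They are Hermitian for real $\lambda$.

This is the Lax pair of the self-dual Yang–Mills equations [16], for constant fields. The correspondence between such pencils and real algebraic curves is developed in [17, 18]; the case of plane curves is the Helton–Vinnikov theorem [19]. We use it in the following form, established by Hanselka in the proof of his Theorem 1 [12, Section 5].

> Let $f\in\mathbb R[\lambda,t]$ be irreducible and monic in $t$, with only real roots in $t$ for each real $\lambda$. Let $\mathbb L=\mathbb R(\lambda)[t]/(f)$, and let $\mathcal O$ be the integral closure of $\mathbb R[\lambda]$ in $\mathbb L$. Then there are a nonzero $\gamma\in\mathbb L$ and a fractional ideal of $\mathcal O$ which has an $\mathbb R[\lambda]$-basis orthonormal for the form $\mathrm{Tr}_{\mathbb L/\mathbb R(\lambda)}(\gamma xy)$.

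Multiplication by any $h\in\mathcal O$ preserves this ideal and is self-adjoint for the form. In the orthonormal basis it is a symmetric matrix $\rho(h)$ with entries in $\mathbb R[\lambda]$. These matrices commute. The characteristic polynomial of $\rho(h)$ is that of multiplication by $h$ on $\mathbb L$.

To apply this, triangularize $M_1$ and $M_2$ simultaneously over an algebraic closure of $\mathbb R(\lambda)$. We obtain

$$
\Phi(t,s_1,s_2,\lambda)=\det(t-s_1M_1-s_2M_2)=\prod_{k=1}^n(t-s_1p_k-s_2q_k). \tag{26}
$$

The polynomial $\Phi$ has real coefficients, because it is real for real arguments. Hence the $p_k,q_k$ are integral over $\mathbb R[\lambda]$. By unique factorization, the Galois group permutes the pairs $(p_k,q_k)$, preserving multiplicities. The list of pairs thus splits into Galois orbits, possibly repeated.

Take one orbit and a pair $(p,q)$ in it, and put $\mathbb L=\mathbb R(\lambda)(p,q)$. For a suitable real $s$, the element $p+sq$ generates $\mathbb L$. Its minimal polynomial $f$ lies in $\mathbb R[\lambda,t]$ and divides $\Phi(t,1,s,\lambda)$. It therefore has only real roots when $\lambda$ is real.

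Hanselka's result supplies commuting symmetric matrices $\rho(p),\rho(q)$. The determinant $\det(t-s_1\rho(p)-s_2\rho(q))$ is the part of the product (26) which belongs to this orbit. Taking the direct sum over the orbits, with their repetitions, we get commuting real symmetric polynomial matrices $\tilde M_1,\tilde M_2$ of order $n$ with the same $\Phi$.

In particular $\mathrm{tr}\,\tilde M_\mu^2=\mathrm{tr}\,M_\mu^2$ has degree at most two in $\lambda$. It is the sum of the squares of the entries of $\tilde M_\mu$, so these entries have degree at most one. We may write

$$
\tilde M_1=\tilde A_1+\lambda\tilde B_2,\qquad \tilde M_2=\tilde A_2-\lambda\tilde B_1, \tag{27}
$$

where $[\tilde A_1,\tilde A_2]=[\tilde B_1,\tilde B_2]=0$.

Setting $\lambda=0$ in $\Phi$ shows that $(\tilde A_1,\tilde A_2)$ has the joint spectrum of $(A_1,A_2)$. The limit of $\lambda^{-n}\Phi(\lambda t,s_1,s_2,\lambda)$ as $\lambda\to\infty$ shows that $(\tilde B_1,\tilde B_2)$ has the joint spectrum of $(B_1,B_2)$. After a real orthogonal change of basis we therefore have

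$$
\tilde A_\mu=A_\mu,\qquad \tilde B_1-i\tilde B_2=OBO^T,\qquad O\in O(n). \tag{28}
$$

It remains to compare $z(O)$ with $z(U)$. For real $\lambda$ the two commuting pairs have the same joint spectrum. So $\mathrm{tr}\,g(M_1,M_2)=\mathrm{tr}\,g(\tilde M_1,\tilde M_2)$ for every real polynomial $g$ in two variables. Differentiating at $\lambda=0$, and using $[A_1,A_2]=0$, we find

$$
\mathrm{tr}\left[\partial_1g(A_1,A_2)(B_2-\tilde B_2)-\partial_2g(A_1,A_2)(B_1-\tilde B_1)\right]=0. \tag{29}
$$

The gradient of a polynomial can be prescribed arbitrarily at finitely many distinct points. Hence $\mathrm{tr}\,A_\mu B_\nu=\mathrm{tr}\,A_\mu\tilde B_\nu$ for all $\mu,\nu$, and $z(O)=z(U)$. This proves that $\partial W\subset W_{\mathbb R}$.

Finally let $w\in W$, $w\ne z_0$. The last point of $W$ on the ray from $z_0$ through $w$ belongs to $\partial W$, hence to $W_{\mathbb R}$. By (24), $w$ and $z_0$ also belong to $W_{\mathbb R}$.

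**Theorem 3.** *For all $a,b\in\mathbb C^n$ and every unitary $U$, there is a real orthogonal $O$ such that*

$$
\sum_{k,j}a_k|U_{kj}|^2b_j=\sum_{k,j}a_kO_{kj}^2\,b_j. \tag{30}
$$

## 6. Extension to quaternionic matrices

The last expression in (1) makes sense for $U$ in the group $Sp(n)$ of quaternionic unitary matrices. Let $W_{\mathbb H}$ be the set of its values. It contains $W$.

Write $b_j=b_{j1}-ib_{j2}$ and $B_\nu=U\,\mathrm{diag}(b_{1\nu},\dots,b_{n\nu})\,U^*$. Replace each quaternion by its $2\times2$ complex matrix. Then $A_\mu$ and $B_\nu$ become Hermitian matrices of order $2n$, and (9) holds with the trace divided by two.

The first variation is now taken over $K$ in the Lie algebra of $Sp(n)$. The left side of (10) belongs to this Lie algebra, so stationarity again implies (10). At a boundary point of $W_{\mathbb H}$ we thus have commuting pencils (25), of order $2n$.

The extra ingredient is Kramers degeneracy. Let $M$ represent a quaternionic Hermitian matrix, and let $J$ be the standard symplectic matrix. Then $JM$ is antisymmetric, and

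$$
\det M=[\mathrm{Pf}(JM)]^2. \tag{31}
$$

Up to sign, this Pfaffian is the quaternion determinant of Moore and Dyson [20]. The polynomial $\Phi$ is therefore a square, and each Galois orbit occurs an even number of times.

We carry out the construction of Section 5 with half as many copies of each orbit. It gives real symmetric pencils of order $n$, whose joint eigenvalues are those of $(M_1,M_2)$ with the multiplicities halved. The steps (27)–(29) apply, with every trace of order $2n$ divided by two. Hence $\partial W_{\mathbb H}\subset W_{\mathbb R}$, and the argument with rays from $z_0$ gives $W_{\mathbb H}\subset W_{\mathbb R}$.

**Theorem 4.** *For all $a,b\in\mathbb C^n$,*

$$
W_{\mathbb R}=W=W_{\mathbb H}. \tag{32}
$$

*In particular the criterion of Theorem 2 holds for all three groups.*

## 7. Summary

We have decided when the $C$-numerical range of two normal matrices is convex, for every order and for arbitrary spectra. With $\Pi$ the polygon of the points $z_\sigma$, and $\Gamma$ the union of the transposition segments,

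$$
W\cap\partial\Pi=\Gamma\cap\partial\Pi,\qquad W\text{ is convex}\iff\partial\Pi\subset\Gamma .
$$

Behind this lies the identity (18), which splits any local maximum into blocks with collinear spectra. The same splitting gives the cases of equality in the Hoffman–Wielandt inequality and the concavity of the curved arcs of $\partial W$. We have also shown that the orthogonal, unitary and symplectic groups produce the same set $W$.

The criterion is a finite test on the eigenvalues. We have not addressed its computational cost, nor given equations for the curved arcs.

## Appendix A: An example with commuting triples

The splitting of Section 3 is special to spectra in a plane. For two commuting triples of Hermitian matrices the joint eigenvalues $a_k,b_j$ are vectors of $\mathbb R^3$, and the function to be maximized is $\sum|U_{kj}|^2\,a_k\cdot b_j$.

Take $n=4$. Let the $a_k$ be the unit vectors pointing to the vertices of a regular tetrahedron, and let $b_j=-a_j$. Then

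$$
\sum_{k,j}|U_{kj}|^2\,a_k\cdot b_j=\frac43\Big(1-\sum_k|U_{kk}|^2\Big). \tag{A.1}
$$

This function attains its maximum at

$$
U=\frac1{\sqrt3}\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}. \tag{A.2}
$$

Both joint spectra are simple. A subspace invariant under both triples must therefore be spanned by coordinate vectors, and also by columns of $U$. One column involves three coordinates and any two columns involve all four, so there is no proper nonzero subspace of this kind.

The maximum is thus irreducible, although (A.1) is not constant on $U(4)$. For commuting pairs this cannot happen: by Theorem 1 an irreducible maximum is flat, and $\mathrm{Re}\,z$ is then constant by (7).
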